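\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Zen}{\mathrm{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\crs}{\mathrm{cor}}
\newcommand{\ccd}{\mathrm{cd}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\triv}{\{1\}}

\begin{document}

\title[Complements to the $\theta$-center]{Complements to the $\theta$-center\\ of a $p$-oriented profinite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
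Quadrelli and Weigel proved that a cyclotomically oriented Bloch--Kato pro-$p$ group $(G,\theta)$ of finite cohomological dimension splits over its $\theta$-center. We determine which of these hypotheses are needed. Finite cohomological dimension is never needed. For $p$ odd the Bloch--Kato property alone suffices, for $p=2$ cyclotomicity in degree $1$ suffices, and for $p=3$ cyclotomicity in degrees $1$ and $2$ suffices. In each case we give a necessary and sufficient condition for splitting which is valid for all profinite groups. In the opposite direction, we construct pro-$p$ groups which do not split over their $\theta$-center: a $1$-cyclotomic one of cohomological dimension $3$ for every $p\geq3$, and a cyclotomic one of cohomological dimension $4$ for every $p\geq5$. Both dimensions are the least possible.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. A {\sl $p$-orientation} of a profinite group $G$ is a continuous homomorphism $\theta\colon G\to\Z_p^\times$. We write $\Z_p(k)$ for $\Z_p$ with $G$ acting through $\theta^k$, and $\F_p(k)=\Z_p(k)/p$. In the terminology of C.~Quadrelli and Th.~Weigel \cite{QW}, $\theta$ is {\sl $k$-cyclotomic} if
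\[
H^k(U,\Z_p(k)/p^n)\longrightarrow H^k(U,\F_p(k))
\]
is onto for all open $U\subseteq G$ and all $n\geq1$, and {\sl cyclotomic} if this holds for all $k\geq1$. These conditions go back to C.~De~Clercq and M.~Florence \cite{DCF}. The pair $(G,\theta)$ is {\sl Bloch--Kato} if the algebra $\bigoplus_k H^k(U,\F_p(k))$ is quadratic for all open $U\subseteq G$. An absolute Galois group with its cyclotomic character is $1$-cyclotomic by Hilbert~90, and it is cyclotomic and Bloch--Kato by the Rost--Voevodsky theorem.

Let $O_p(N)$ and $O_{p'}(N)$ denote the largest normal pro-$p$ and pro-$p'$ subgroups of a profinite group $N$. The {\sl $\theta$-center} of $G$ is the abelian normal subgroup
\[
\Zen_\theta(G)=\{\,x\in O_p(\ker\theta)\mid gxg^{-1}=x^{\theta(g)}\text{ for all }g\in G\,\}.
\]
For maximal pro-$p$ Galois groups it plays the role of an inertia group (cf.\ \cite{EK} and \cite[Remark~7.8]{QW}), so valuation theory suggests that the sequence
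\begin{equation}\label{eq:main}
\triv\longrightarrow\Zen_\theta(G)\longrightarrow G\longrightarrow\bar G\longrightarrow\triv
\end{equation}
should split. Quadrelli and Weigel \cite[Thm.~1.2]{QW} proved this under four simultaneous assumptions: $\theta$ is cyclotomic; $(G,\theta)$ is Bloch--Kato; $\ccd_p(G)<\infty$; and either $\ker\theta$ is a pro-$p$ group or $\bar G$ is itself cyclotomic and Bloch--Kato.

Later Quadrelli \cite[Thm.~1.1]{Q22} showed that $\bar G$ is torsion free when $G$ is a $1$-cyclotomic pro-$p$ group and $\mathrm{im}(\theta)$ is torsion free. I.~Snopce and S.~Tanushevski \cite[Thm.~1.4]{ST} extended this to Frattini-injective pro-$p$ groups. These results do not provide a complement. (In \cite[\S3.2]{Q22} the splitting theorem is quoted in a stronger form, but with no further proof.) Our first result is the following.

\begin{thm}\label{thmA}
Let $(G,\theta)$ be a $p$-oriented profinite group satisfying one of the following conditions:
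\begin{itemize}
\item[\textup{(i)}] $p=2$ and $\theta$ is $1$-cyclotomic;
\item[\textup{(ii)}] $p=3$ and $\theta$ is $1$-cyclotomic and $2$-cyclotomic;
\item[\textup{(iii)}] $p$ is odd and $(G,\theta)$ is Bloch--Kato;
\item[\textup{(iv)}] for some $m\in\{1,2\}$, one has $\ccd_p(G)\leq m+1$ and $\theta$ is $k$-cyclotomic for $1\leq k\leq m$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[\textup{(a)}] A closed subgroup $Z\subseteq\Zen_\theta(G)$ has a closed complement in $G$ if, and only if, $\ker(\theta)/Z$ has no element of order $p$.
\item[\textup{(b)}] If $O_{p'}(\ker\theta)=\triv$, in particular if $\ker\theta$ is a pro-$p$ group, then \eqref{eq:main} splits.
\end{itemize}
\end{thm}

This contains all cases of \cite[Thm.~1.2]{QW}: if $\bar G$ is cyclotomic, then the condition in (a) holds by Lemma~\ref{lem:roots}. Conditions (i)--(iii) allow infinite cohomological dimension and a $\theta$-center of infinite rank, and (i) allows torsion. Conditions (i)--(iv) pass to $G/O_{p'}(\ker\theta)$, so this quotient always splits over its own $\theta$-center. The group $G$ itself need not split (cf.\ Example~\ref{ex:proj}).

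It is natural to hope that (i), or at least (ii), remains sufficient at all primes. Our second result shows that neither does. For the trivial orientation $\bone$ of a pro-$p$ group $G$, the $\theta$-center is the center $\Zen(G)$, and $1$-cyclotomic means absolutely torsion free in the sense of T.~W\"urfel \cite{Wu}. We write $\Phi(G)$ for the Frattini subgroup.

\begin{thm}\label{thmB}
Let $m=1$ and $p\geq3$, or let $m=2$ and $p\geq5$. There is a countably based pro-$p$ group $G$ with $\ccd_p(G)=m+2$ such that:
\begin{itemize}
\item[\textup{(a)}] the trivial orientation of $G$ is $1$-cyclotomic if $m=1$, and cyclotomic if $m=2$;
\item[\textup{(b)}] $\Zen(G)\simeq\Z_p$, the quotient $G/\Zen(G)$ is torsion free, and $\Zen(G)\subseteq\Phi(G)$.
\end{itemize}
In particular, \eqref{eq:main} does not split for $(G,\bone)$.
\end{thm}

By Theorem~\ref{thmA}(iv), the dimension $m+2$ cannot be lowered. The two theorems decide, prime by prime, whether the Bloch--Kato hypothesis can be removed.

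\begin{cor}
The sequence \eqref{eq:main} splits for all $1$-cyclotomically oriented pro-$p$ groups if, and only if, $p=2$. It splits for all cyclotomically oriented pro-$p$ groups if, and only if, $p\leq3$.
\end{cor}

{\small
In \S\ref{s:roots} we study $p$-th roots of elements of the $\theta$-center. In \S\ref{s:split} we prove Theorem~\ref{thmA}. As in \cite[\S7.4]{QW}, the point is to keep an isolated procyclic subgroup of the $\theta$-center out of the Frattini subgroup. There this is done in the top cohomological degree; here we examine a minimal subgroup in which it fails. In \S\ref{s:adm} we introduce finite $p$-groups equipped with a homology class of degree $2m-1$, and show that one can kill cohomology while preserving this class. Theorem~\ref{thmB} follows in \S\ref{s:nonsplit} by passing to a limit.}

\section{Roots in $p$-oriented profinite groups}\label{s:roots}

Subgroups of profinite groups are closed, and generation is topological. We write $\beta$ for the mod-$p$ Bockstein and $\crs$ for corestriction. Conditions (i)--(iv) of Theorem~\ref{thmA} pass to closed subgroups, by taking direct limits (cf.\ \cite[Cor.~3.2 and Cor.~3.5]{QW}). Throughout this section $(G,\theta)$ satisfies one of them.

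\subsection{Uniqueness of roots}
The following lemma is essentially known (cf.\ \cite{ST} and \cite[Thm.~4.6]{Q14}).

\begin{lem}\label{lem:roots}
The group $\ker\theta$ has no element of order $p$. If $x,y$ lie in a pro-$p$ subgroup of $\ker\theta$ and $x^p=y^p$, then $x=y$.
\end{lem}

\begin{proof}
The pair $(C_p,\bone)$ is not $1$-cyclotomic, and for $p$ odd it is not Bloch--Kato. This gives the first claim. It remains to show that $H=\langle x,y\rangle$ is procyclic. Suppose not, and let $\lambda,\mu$ be the basis of $H^1(H,\F_p)$ dual to $x,y$. Then $\beta\lambda=c\,\lambda\cup\mu$ for some $c\in\F_p$, where $c=0$ in the $1$-cyclotomic cases. Hence $H\to C_p\times C_p$ lifts to the central extension with class $\beta\lambda-c\,\lambda\cup\mu$. This class is non-zero on the first factor and zero on the second. So the image of $x$ has order $p^2$ and that of $y$ has order $p$, a contradiction.
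\end{proof}

\subsection{Isolation of the $\theta$-center}
The $\Zen_p^*$-theorem states the following (cf.\ \cite{Gl} for $p=2$, and \cite[Thm.~4.1]{GR} for $p$ odd). Let $x$ be an element of order $p$ in a Sylow $p$-subgroup $P$ of a finite group $X$. If $x$ is conjugate to no other element of $P$, then $x$ is central modulo $O_{p'}(X)$. The cited proof for $p$ odd uses the classification of finite simple groups. We need this theorem only in the next proposition, and only when $\ker\theta$ is not a pro-$p$ group.

\begin{prop}\label{prop:iso}
If $O_{p'}(\ker\theta)=\triv$, then $\ker(\theta)/\Zen_\theta(G)$ has no element of order $p$.
\end{prop}

\begin{proof}
Put $N=\ker\theta$, and let $x\in N$ with $z=x^p\in\Zen_\theta(G)$. It suffices to show that $x\in O_p(N)$. Indeed, for $g\in G$ the elements $gxg^{-1}$ and $x^{\theta(g)}$ of $O_p(N)$ then have the same $p$-th power, so they are equal by Lemma~\ref{lem:roots}. In particular, we are done if $N$ is pro-$p$.

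In general, let $P$ be a Sylow pro-$p$ subgroup of $N$ containing $x$, and let $M$ be an open normal subgroup of $N$ containing $z$. Suppose that an $N$-conjugate $y$ of $x$ lies in $PM$. By Sylow's theorem some $M$-conjugate of $y$ lies in $P$. Its $p$-th power is $z$, so it equals $x$, and thus $yM=xM$. By the $\Zen_p^*$-theorem, $[x,N]M/M$ is a $p'$-group.

Therefore the normal subgroup $D=\langle z\rangle[x,N]$ of $N$ is a central extension of a pro-$p'$ group by $\langle z\rangle$. By the Schur--Zassenhaus theorem, $D=\langle z\rangle\times O_{p'}(D)=\langle z\rangle$. Hence $\langle x\rangle$ is normal in $N$, and $x\in O_p(N)$.
\end{proof}

\begin{ex}\label{ex:proj}
(a) Let $\ell\equiv1\bmod p$ be a prime, and let $G=\Z_\ell\rtimes\Z_p$, where a generator of $\Z_p$ acts by a root of unity of order $p$. Then $\ccd_p(G)=1$, so $(G,\bone)$ is cyclotomic and Bloch--Kato (cf.\ \cite[Fact~2.2]{QW}). Its $\theta$-center is $p\Z_p$. Since $G$ is torsion free and $\bar G=\Z_\ell\rtimes C_p$, the sequence \eqref{eq:main} does not split. So the hypothesis in Theorem~\ref{thmA}(b) cannot be omitted. The example also shows that \cite[Cor.~7.10]{QW} needs an additional hypothesis, such as that of Proposition~\ref{prop:iso}.

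(b) The pro-$2$ group $\langle x,y\mid xyx^{-1}=y^{-1}\rangle$ is Bloch--Kato (cf.\ \cite[Remark~5.8]{QW}), and its center $\langle x^2\rangle$ has no complement. Taking $\theta=\bone$ shows that $p$ must be odd in condition (iii).
\end{ex}

\section{Existence of complements}\label{s:split}

Theorem~\ref{thmA} will be deduced from the following statement.

\begin{prop}\label{prop:key}
Let $(G,\theta)$ be a $p$-oriented pro-$p$ group satisfying one of \textup{(i)--(iv)}. Then every $z\in\Zen_\theta(G)\cap\Phi(G)$ is the $p$-th power of an element of $\ker\theta$.
\end{prop}

The proof occupies \S\S\ref{ss:min}--\ref{ss:three}.

\subsection{A minimal counterexample}\label{ss:min}
Suppose that $z$ is not such a power. Let $(H_i)$ be a chain of subgroups with $z\in\Phi(H_i)$. Every homomorphism $\bigcap H_i\to\F_p$ extends to some $H_i$, so $z\in\Phi(\bigcap H_i)$. By Zorn's lemma we may therefore assume that
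\begin{equation}\label{eq:min}
z\in\Phi(G),\quad\text{and}\quad z\notin\Phi(V)\text{ for every maximal subgroup }V\subset G.
\end{equation}
Put $Z=\langle z\rangle\simeq\Z_p(1)$ and $S=G/Z$. Then $H^1(S,\F_p)=H^1(G,\F_p)$.

The group $G$ is not procyclic. Otherwise it would centralize $z$, so $\theta$ would be trivial and $z$ would be a $p$-th power in $\ker\theta$.

If $p$ is odd, then $S$ is torsion free. Indeed, if $g^p=z^j$ with $j\in\Z_p$, then $\theta(g)=1$, as $1+p\Z_p$ is torsion free. By our assumption on $z$, the exponent $j$ is not a unit. So $g\in Z$ by Lemma~\ref{lem:roots}.

Let $e\in H^2(S,\F_p)$ be the class of the central extension $G/Z^p\to S$. By \eqref{eq:min}, $e\neq0$, and $e$ vanishes on every maximal subgroup of $S$. The Hochschild--Serre spectral sequence has two rows, and gives exact sequences
\begin{equation}\label{eq:gysin}
H^k(S,\F_p)\longrightarrow H^k(G,\F_p)\overset{\partial}{\longrightarrow}H^{k-1}(S,\F_p)\overset{e\,\cup}{\longrightarrow}H^{k+1}(S,\F_p).
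\end{equation}

\subsection{The Bloch--Kato case}
Assume (iii). As $H^\bullet(G,\F_p)$ is generated in degree $1$, inflation from $S$ is onto. By \eqref{eq:gysin}, multiplication by $e$ is injective on $H^\bullet(S,\F_p)$.

On the other hand, $S$ is not elementary abelian. By a theorem of J-P.~Serre \cite{Se}, there are non-zero $\psi_1,\dots,\psi_r\in H^1(S,\F_p)$ with $\beta\psi_1\cup\dots\cup\beta\psi_r=0$. By a lemma of D.~Quillen and B.~Venkov \cite{QV}, the square of a class vanishing on $\ker\psi_i$ is a multiple of $\beta\psi_i$; this extends from finite groups to $S$ by taking limits. Hence $e^{2r}=0$, a contradiction.

\subsection{A linear form on $H^1$}
From now on $\theta$ is $1$-cyclotomic. For an open subgroup $U$ containing $z$ and $c\in H^1(U,\Z_p(1)/p^2)$, the value $c(z)\in\Z/p^2$ is well defined, since $\theta(z)=1$. Let $U=G$. As $H^1(G,\F_p)$ vanishes on $z$, the value $c(z)$ is divisible by $p$, and it depends only on the reduction $\lambda\in H^1(G,\F_p)$ of $c$. Since every $\lambda$ lifts, the rule
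\[
c(z)=p\cdot a(\lambda)
\]
defines a linear form $a\colon H^1(G,\F_p)\to\F_p$.

\begin{lem}\label{lem:a}
If $U\subset G$ is maximal and $\gamma\in H^1(U,\F_p)$, then $a(\crs\,\gamma)=\gamma(z)$.
\end{lem}

\begin{proof}
Lift $\gamma$ to $c\in H^1(U,\Z_p(1)/p^2)$. For $g\in G$ one has $(gc)(z)=\theta(g)\,c(g^{-1}zg)=c(z)$. Summing over $G/U$ gives $(\crs\,c)(z)=p\,c(z)$.
\end{proof}

As $G$ is not procyclic, there is $\psi\neq0$ with $a(\psi)=0$. Put $V=\ker\psi$. By \eqref{eq:min} there is $\alpha\in H^1(V,\F_p)$ with $\alpha(z)=1$. Put
\[
\chi=\crs\,\alpha,\qquad K=\ker\chi .
\]
Then $a(\chi)=1$, so $\chi$ and $\psi$ are linearly independent.

\begin{lem}\label{lem:2cyc}
If $\theta$ is also $2$-cyclotomic, then $e\cup\chi\neq0$ in $H^3(S,\F_p)$.
\end{lem}

\begin{proof}
Otherwise $\chi=\partial\xi$ for some $\xi\in H^2(G,\F_p)$, by \eqref{eq:gysin}. Lift $\xi$ to $\tilde\xi\in H^2(G,\Z_p(2)/p^2)$. The map $\partial\colon H^2(G,M)\to H^1(S,\Hom(Z,M))$ is natural in the finite $S$-module $M$. Thus $\partial\tilde\xi\in H^1(S,\Z_p(1)/p^2)$ lifts $\chi$. Its inflation to $G$ vanishes on $z$, contradicting $a(\chi)=1$.
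\end{proof}

This settles case (iv) for $p$ odd. Indeed, $\alpha$ lifts to a continuous cocycle $V\to\Z_p(1)$ (cf.\ \cite[Prop.~2.1]{QW}), whose zero set is a complement to $Z$ in $V$. Hence $\ccd_p(V/Z)<\infty$. Since $S$ is torsion free, $\ccd_p(S)=\ccd_p(V/Z)$ by Serre's theorem on open subgroups \cite{Se}. Then \eqref{eq:gysin} gives $\ccd_p(S)\leq\ccd_p(G)-1\leq m$. This contradicts $e\neq0$ if $m=1$, and Lemma~\ref{lem:2cyc} if $m=2$. For $p=2$, case (iv) is contained in case (i).

\subsection{The prime $2$}
For any $p$, let $U\subset G$ be maximal and $\gamma\in H^1(U,\F_p)$. Shapiro's lemma attaches to $\gamma$ a cocycle $f\colon G\to\F_p[G/U]$. Let $\varepsilon$ denote the augmentation and $\nu$ the norm element of the group ring. All conjugates of $\gamma$ agree on $z$, so
\begin{equation}\label{eq:shap}
\varepsilon\circ f=\crs\,\gamma,\qquad f(z)=\gamma(z)\,\nu .
\end{equation}

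Assume (i). The cocycle attached to $\alpha$ defines a homomorphism from $G$ to the dihedral group $D=\F_2[G/V]\rtimes G/V$ of order $8$. It is onto, since $\chi$ and $\psi$ are independent, and it sends $z$ to the central involution. The groups $V$ and $K$ are the preimages of the two four-subgroups of $D$, and $\alpha$ is inflated from the first one.

Some automorphism of $D$ interchanges these two subgroups, and hence interchanges $\chi$ and $\psi$. It carries $\alpha$ to a class $\alpha'\in H^1(K,\F_2)$ with $\alpha'(z)=1$ and $\crs\,\alpha'=\psi$. By Lemma~\ref{lem:a}, $a(\psi)=1$, a contradiction.

\subsection{The prime $3$}\label{ss:three}
We need the following formal version of the classical norm criterion for cyclic algebras.

\begin{lem}\label{lem:norm}
Let $p$ be odd. If $\mu\in H^1(G,\F_p)$ satisfies $\chi\cup\mu=0$ in $H^2(G,\F_p)$, then $\mu\in\crs\,H^1(K,\F_p)$.
\end{lem}

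\begin{proof}
Let $\Lambda=\Z_p[G/K]$, let $1+T$ be a generator of $G/K$, and put $J=\Lambda/(p,T^2)$. The sequence of $\Lambda$-modules
\[
0\longrightarrow\Lambda\oplus\Z_p\overset{i}{\longrightarrow}\Lambda\oplus\Z_p\overset{j}{\longrightarrow}J\longrightarrow0,
\]
where $i(x,n)=(xT+n\nu,-\varepsilon(x))$ and $j(x,n)=x+nT$, is exact. Indeed, $j$ is onto, $ji=0$, and $\det(i)=\pm p^2$. Twist the sequence by $\theta$. The group
\[
H^2_{\cts}(G,(\Lambda\oplus\Z_p)(1))=H^2_{\cts}(K,\Z_p(1))\oplus H^2_{\cts}(G,\Z_p(1))
\]
is torsion free (cf.\ \cite[Prop.~2.1]{QW}), so $j$ induces a surjection on $H^1$. The hypothesis says that $\mu$ lifts to $H^1(G,J)$. Finally, the composite of $j$ with $J\to\F_p$ factors through $\varepsilon\colon\F_p[G/K]\to\F_p$, which induces corestriction.
\end{proof}

Assume (ii). Let $U=\ker\lambda$ be maximal, and let $\gamma$ and $f$ be as in \eqref{eq:shap}. Write $\F_3[G/U]=\F_3[T]/(T^3)$, where $g$ acts by $(1+T)^{\lambda(g)}$. Then $\nu=T^2$ and $f=\crs\,\gamma+f_1T+f_2T^2$. Put $\lambda_2=\binom{\lambda}{2}$. The cocycle identity says that
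\begin{equation}\label{eq:U4}
\begin{pmatrix}1&\lambda&\lambda_2&f_2\\&1&\lambda&f_1\\&&1&\crs\,\gamma\\&&&1\end{pmatrix}
\end{equation}
is a representation of $G$. It sends $z$ to $1+\gamma(z)E_{14}$, where $E_{14}$ is the matrix unit. Below, juxtaposition denotes the cup product of cochains on $S$.

First take $(\lambda,\gamma)=(\psi,\alpha)$. Then $u=f_1$ is a cochain on $S$, and
\[
du=-\psi\chi,\qquad d\psi_2=-\psi\psi,\qquad[\psi u+\psi_2\chi]=\pm e .
\]
The last equality holds because $df_2=-(\psi u+\psi_2\chi)$ on $G$ and $f_2(z)=1$. In particular $\psi\cup\chi=0$ in $H^2(S,\F_3)$.

By Lemma~\ref{lem:norm}, $\psi=\crs\,\alpha'$ for some $\alpha'\in H^1(K,\F_3)$, and $\alpha'(z)=a(\psi)=0$ by Lemma~\ref{lem:a}. So for $(\lambda,\gamma)=(\chi,\alpha')$, \eqref{eq:U4} is a representation of $S$ with superdiagonal $(\chi,\chi,\psi)$. In a suitable basis its dual is unitriangular with superdiagonal $(\psi,\chi,\chi)$. The remaining entries of the dual are cochains $v,w,y$ on $S$ with
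\[
dv=-\psi\chi,\qquad dw=-\chi\chi,\qquad dy=-(\psi w+v\chi).
\]
Then $u-v$ is a cocycle, and
\[
(\psi u+\psi_2\chi)\chi=\psi(u-v)\chi+d(\psi y+\psi_2w).
\]
By graded commutativity, the class of $\psi(u-v)\chi$ is a multiple of $\psi\cup\chi=0$. Hence $e\cup\chi=0$, contradicting Lemma~\ref{lem:2cyc}. This proves Proposition~\ref{prop:key}.\qed

\subsection{Arbitrary profinite groups}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(a) If $Z$ has a complement, then $\ker(\theta)/Z$ embeds in $\ker\theta$, so it has no element of order $p$ by Lemma~\ref{lem:roots}.

Conversely, suppose there is no such element. By compactness and Zorn's lemma there is a minimal subgroup $C$ with $CZ=G$. Put $A=C\cap Z$, and let $P\supseteq A$ be a Sylow pro-$p$ subgroup of $C$. If $z\in A\cap\Phi(P)$, then $z=x^p$ with $x\in P\cap\ker\theta$ by Proposition~\ref{prop:key}, and $x\in A$ by hypothesis. Thus $A\cap\Phi(P)=A^p$.

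Suppose that $A\neq\triv$, and let $A_1\subset A$ be open of index $p$. It is normal in $C$. The map $A\to A/A_1$ extends to $P$, so $P/A_1\to P/A$ splits. Restriction $H^2(C/A,A/A_1)\to H^2(P/A,A/A_1)$ to a Sylow subgroup is injective, so $C/A_1\to C/A$ splits too. This contradicts the minimality of $C$. Hence $C$ is a complement.

(b) Combine (a) with Proposition~\ref{prop:iso}.
\end{proof}

\section{Admissible finite $p$-groups}\label{s:adm}

For the rest of the paper, $m\in\{1,2\}$ and $p\geq2m+1$.

\subsection{Admissible pairs}
For a finite $p$-group $\Gamma$ put $\widehat\Gamma=H^2(\Gamma,\Z)=\Hom(\Gamma,\Q/\Z)$. We identify $\widehat\Gamma$ with the group of linear complex characters. We regard a class $\tau\in H_{2m-1}(\Gamma,\Z)$ as a homomorphism
\[
\tau\colon H^{2m}(\Gamma,\Z)\simeq H^{2m-1}(\Gamma,\Q/\Z)\longrightarrow\Q/\Z .
\]
Let $R(\Gamma,\tau)\subseteq\widehat\Gamma$ be the kernel of $\tau$ if $m=1$, and the radical of the symmetric form $(\alpha,\alpha')\mapsto\tau(\alpha\alpha')$ if $m=2$. Here products are cup products in integral cohomology. Call $(\Gamma,\tau)$ {\sl admissible} if
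\begin{itemize}
\item[(A$_1$)] $R(\Gamma,\tau)$ has index $p$ in $\widehat\Gamma$;
\item[(A$_2$)] $\tau(\crs_U^\Gamma(\alpha^m))=0$ for all proper subgroups $U\subset\Gamma$ and all $\alpha\in\widehat U$.
\end{itemize}

A {\sl cover} of an admissible pair $(\Gamma,\tau)$ is a pair $(\Gamma',\tau')$ with an epimorphism of finite $p$-groups $\Gamma'\to\Gamma$ sending $\tau'$ to $\tau$. We omit inflation from the notation. Clearly $R(\Gamma',\tau')\cap\widehat\Gamma\subseteq R(\Gamma,\tau)$. So (A$_1$) holds for a cover as soon as $R(\Gamma',\tau')$ has index at most $p$, and then
\begin{equation}\label{eq:R}
R(\Gamma',\tau')\cap\widehat\Gamma=R(\Gamma,\tau).
\end{equation}

The difficulty is that a cover has many subgroups which do not come from $\Gamma$. We control them through representations. For a complex representation $\rho$ put $s_1(\rho)=c_1(\rho)$ and $s_2(\rho)=c_1(\rho)^2-2c_2(\rho)$, where the $c_i$ are the Chern classes. Both $s_1$ and $s_2$ are additive. The following is a special case of the Riemann--Roch formula of L.~Evens and D.~Kahn \cite{EvK}. It is the source of the bound $p\geq2m+1$.

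\begin{fact}\label{fact:RR}
For $U\subseteq\Gamma$ and $\alpha\in\widehat U$ one has $s_m(\Ind_U^\Gamma\alpha)=\crs_U^\Gamma(\alpha^m)$.
\end{fact}

\begin{proof}
Let $n=|\Gamma:U|$, and let $W=\mathrm U(1)^n\rtimes\Sigma_n$ be the group of unitary monomial matrices. The difference of the two sides is pulled back from the analogous class in $H^{2m}(BW,\Z)$, which vanishes on $B\mathrm U(1)^n$. Consider the spectral sequence of $BW\to B\Sigma_n$. Its other terms of total degree $2m$ are $H^2(\Sigma_n,\Z)$ if $m=1$, and $H^2(\Sigma_{n-1},\Z)$ and $H^4(\Sigma_n,\Z)$ if $m=2$. These groups are finite of order prime to $p$.
\end{proof}

\begin{prop}\label{prop:crit}
Suppose that $(\Gamma,\tau)$ satisfies \textup{(A$_1$)}, and let $A$ be an abelian normal subgroup of $\Gamma$. The following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $(\Gamma,\tau)$ is admissible;
\item[\textup{(b)}] the equation in \textup{(A$_2$)} holds for all proper subgroups $U$ containing $A$;
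\item[\textup{(c)}] $\tau(s_m(\rho))=0$ for every non-linear irreducible representation $\rho$ of $\Gamma$.
\end{itemize}
\end{prop}

\begin{proof}
Clearly (a) implies (b).

For (b)$\Rightarrow$(c), by Fact~\ref{fact:RR} it suffices to recall that every irreducible $\rho$ is induced from a linear character of a subgroup containing $A$. To see this, we may assume that $\rho$ is faithful and non-linear. A maximal abelian normal subgroup containing $A$ is self-centralizing, so it does not act by scalars. By Clifford's theorem $\rho$ is induced from a proper subgroup containing it, and induction on $|\Gamma|$ applies.

Assume (c), and let $\alpha\in\widehat U$ with $U\neq\Gamma$. The linear constituents of $\Ind_U^\Gamma\alpha$ are the extensions of $\alpha$ to $\Gamma$, each occurring once. If there is one, say $\lambda$, then their sum is $\Ind_W^\Gamma(\lambda\vert_W)$, where $W=U[\Gamma,\Gamma]\neq\Gamma$. By Fact~\ref{fact:RR}, the class $s_m$ of this sum is $|\Gamma:W|\,\lambda^m$, which $\tau$ kills by (A$_1$). The other constituents are covered by (c). So Fact~\ref{fact:RR} gives (A$_2$).
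\end{proof}

In the rest of this section $(\Gamma,\tau)$ is admissible.

\begin{cor}\label{cor:semi}
Let $B$ be a finite $\F_p[\Gamma]$-module, and let $\sigma\colon\Gamma\to B\rtimes\Gamma$ be the canonical section. If $m=1$ put $t=0$. If $m=2$ let $t$ be the image of any class in $H_3(\Z^3,\Z)$ under any homomorphism $\Z^3\to B$. Then $(B\rtimes\Gamma,\sigma_*\tau+t)$ is an admissible cover of $(\Gamma,\tau)$.
\end{cor}

\begin{proof}
The subgroups containing $B$ are the groups $U'=B\rtimes U$ with $U\subseteq\Gamma$. Let $x$ be a product of $m$ elements of $\widehat{U'}$. By the double coset formula, $\sigma^*\crs(x)=\crs_U^\Gamma(\sigma^*x)$. For $m=2$, the restriction of $\crs(x)$ to $B$ is a sum of products of two elements of $\widehat B$. These are killed by $t$, since $\widehat B$ maps to zero in the torsion free group $H^2(\Z^3,\Z)$. Thus
\[
(\sigma_*\tau+t)(\crs(x))=\tau(\crs_U^\Gamma(\sigma^*x)).
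\]
For $U=\Gamma$ this gives (A$_1$), and for $U\neq\Gamma$ it gives Proposition~\ref{prop:crit}(b).
\end{proof}

\subsection{Dividing characters}
Extensions by permutation modules are a known device for lifting characters; compare the smooth closure of De~Clercq and Florence \cite{DCF2} and the work of A.~Merkurjev and F.~Scavia on negligible classes \cite{MS}. Here the characters of $\Gamma$ outside $R(\Gamma,\tau)$ must remain indivisible.

\begin{prop}\label{prop:char}
There is an admissible cover $(\Gamma',\tau')$ with the following property. Let $\alpha\in\widehat U$, where either $U\subset\Gamma$ is proper, or $U=\Gamma$ and $\alpha\in R(\Gamma,\tau)$. Then $\alpha$ is divisible by $p$ in $\widehat{U'}$, where $U'$ is the preimage of $U$.
\end{prop}

\begin{proof}
Let $P=\bigoplus\Z[\Gamma/U]$, summed over all such pairs $(U,\alpha)$. Let
\[
\kappa\in H^2(\Gamma,P)=\bigoplus_{(U,\alpha)}\widehat U
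\]
be the class whose $(U,\alpha)$-component is $\alpha$. Let $E$ be the extension of $\Gamma$ by $P$ with class $\kappa$, a discrete group, and put $\Gamma'=E/pP$. The reduction of $\kappa$ modulo $p$ vanishes on $\Gamma'$. By Shapiro's lemma this gives the required divisibility. It remains to construct $\tau'$.

For $U\subseteq\Gamma$ let $E_U$ be its preimage in $E$, and let $T_U$ be the torsion subgroup of $H^2(E_U,\Z)$. As $P$ is a permutation module, $H^1(U,\Hom(P,\Z))=0$. Moreover $H^2(P,\Z)$ is torsion free. By the Hochschild--Serre spectral sequence, $T_U$ is the image of $\widehat U$. Since $\kappa$ vanishes on $E$, we get
\begin{equation}\label{eq:T}
T_U=0\quad\text{for }U\neq\Gamma,\qquad|T_\Gamma|\leq p .
\end{equation}
Note that inflation maps the finite group $\widehat{U'}$ into $T_U$.

Let $m=1$. The kernel of $\widehat\Gamma\to T_\Gamma$ consists of the classes $\varphi_*\kappa$ with $\varphi\in\Hom_\Gamma(P,\Z)$. So it is generated by the classes $\crs_U^\Gamma\alpha$, and $\tau$ kills these. Hence $\tau$ factors through $T_\Gamma$. Let $\tau'$ be the composite $\widehat{\Gamma'}\to T_\Gamma\to\Q/\Z$. Inflation commutes with corestriction, so \eqref{eq:T} gives (A$_1$) and Proposition~\ref{prop:crit}(b) for $A=P/pP$.

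Let $m=2$. We claim that $\tau$ lifts to $\tilde\tau\in H_3(E,\Z)$. In the homology spectral sequence of $E\to\Gamma$ one has $d^2\tau=\pm\kappa\cap\tau\in H_1(\Gamma,P)$. The $(U,\alpha)$-component of $\kappa\cap\tau$ is $\alpha\cap\tau_U\in H_1(U,\Z)$, where $\tau_U$ is the transfer of $\tau$. A character $\alpha'\in\widehat U$ takes the value $\pm\tau(\crs_U^\Gamma(\alpha\alpha'))$ on this component. This value is zero: by the definition of $R(\Gamma,\tau)$ if $U=\Gamma$, and by polarizing (A$_2$) otherwise. So $d^2\tau=0$.

Since $|\Gamma|$ is odd, no element of $\Gamma$ interchanges two basis vectors of $P$. Hence $\Lambda^2P$ is a permutation module, and $E^2_{0,2}=(\Lambda^2P)_\Gamma$ is torsion free. The differentials into this term start from finite groups, so they vanish. In particular $d^3\tau=0$, which proves the claim.

Let $\tau'$ be the image of $\tilde\tau$. For $\alpha,\alpha'\in\widehat{U'}$, the value $\tau'(\crs(\alpha\alpha'))$ is, up to sign, the value of $\alpha'$ on $\alpha\cap\tilde\tau_{E_U}$. So it is zero whenever $\alpha$ maps to zero in $T_U$. Again \eqref{eq:T} gives (A$_1$) and Proposition~\ref{prop:crit}(b).
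\end{proof}

\subsection{Killing classes of degree three}

\begin{prop}\label{prop:three}
Let $L$ be a finite $\F_p[\Gamma]$-module, and let $\xi\in H^3(\Gamma,L)$. If $m=2$, assume that $\xi\cap\tau=0$ in $H_0(\Gamma,L)$. Then $\xi$ vanishes on some admissible cover.
\end{prop}

\begin{proof}
{\sl Step 1: the groups.} Choose an exact sequence $0\to L\to Q\overset{\pi}{\to}A\to0$, where $Q=\F_p[\Omega]$ and $\Omega$ is a finite free $\Gamma$-set. Then $\xi=\delta\eta$ for some $\eta\in H^2(\Gamma,A)$, where $\delta$ is the connecting map. Let $\Gamma_\eta$ be the extension of $\Gamma$ by $A$ with class $\eta$.

Let $D_1$ be the Heisenberg group of order $p^3$. Let $D_n$ be the central product of $n$ copies of $D_1$, with center $\F_p$. Identify $Q$ with the center of $D_n^\Omega$, and put
\[
\tilde\Delta_n=D_n^\Omega\rtimes\Gamma_\eta,\qquad
\Delta_n=\tilde\Delta_n/\{\,(q,-\pi(q))\mid q\in Q\,\},
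\]
where $\Gamma_\eta$ permutes the coordinates through $\Gamma$. Then $\Gamma_\eta\subseteq\Delta_1\subseteq\Delta_n$ and $A\subseteq[\Delta_1,\Delta_1]$. Moreover $\Delta_n/A=B_n\rtimes\Gamma$, where $B_n=D_n^\Omega/Q$.

The extension $\Delta_n\to B_n\rtimes\Gamma$ has class $\eta+\pi_*h$, where $h\in H^2(B_n\rtimes\Gamma,Q)$ is the class of $D_n^\Omega\rtimes\Gamma$. So on $\Delta_n$ one has $\eta=-\pi_*h$, and hence $\xi=0$.

\smallskip
{\sl Step 2: the class $\sigma_*\tau$ of $B_1\rtimes\Gamma$ lifts to a class $\tau_1$ of $\Delta_1$.} This is clear for $m=1$, so let $m=2$. Represent $\tau$ by a closed oriented $3$-manifold $M$ with a principal $\Gamma$-bundle $\tilde M\to M$. By forming connected sums, also with copies of $S^1\times S^2$, we may assume that $\tilde M$ is connected. By Poincar\'e duality and the hypothesis, $\xi$ vanishes in $H^3(M,L)\simeq H_0(\Gamma,L)$. So $\eta\vert_M=\pi_*q$ for some $q\in H^2(M,Q)$.

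Let $x_1,\dots,x_r$ represent the orbits in $\Omega$. Then $H_1(M,Q)\simeq H_1(\tilde M,\F_p)^r$. Hence the Poincar\'e dual of $q$ is represented by disjoint oriented circles $c_1,\dots,c_r$ in $M$, each with a chosen lift to $\tilde M$, where $c_i$ carries the coefficient $x_i$. Let $M_0$ be obtained by removing the interiors of disjoint tubular neighbourhoods $S^1\times D^2$ of these circles. Then $\eta\vert_M$ is the image of
\[
(\pi(x_1),\dots,\pi(x_r))\in A^r\simeq H^2(M,M_0;A).
\]

In particular the $\Gamma$-bundle lifts over $M_0$ to a $\Gamma_\eta$-bundle. The obstruction to extending such a lift over $M$ is a preimage of $\eta\vert_M$ in $H^2(M,M_0;A)$, and it records the monodromy around the meridians. Twisting the lift by $H^1(M_0,A)$ realizes every preimage. So we may choose the lift so that the $i$-th meridian, suitably oriented, has monodromy $\pi(x_i)$. The monodromy of the $i$-th longitude lies in $A$.

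In $\Delta_1$, the element $\pi(x_i)$ is the commutator of two elements from the factor $D_1$ indexed by $x_i$, and both commute with $A$. Let $M'$ be obtained from $M$ by replacing each $S^1\times D^2$ with $S^1\times F$, where $F$ is a torus with one boundary component. Then the induced $\Delta_1$-bundle on $M_0$ extends over $M'$. Let $\tau_1\in H_3(\Delta_1,\Z)$ be the class it defines.

The image of $\tau_1$ in $H_3(\Delta_1/A,\Z)$ differs from $\sigma_*\tau$ by the classes of the $3$-tori $S^1\times(F\cup D^2)$. On each of these the monodromy along $S^1$ is trivial modulo $A$, so the homomorphism $\Z^3\to\Delta_1/A$ factors through $\Z^2$. These classes therefore vanish.

\smallskip
{\sl Step 3: admissibility.} Choose $n$ with $p^{n-1}\geq|\Delta_1|^2$, and let $\tau_n$ be the image of $\tau_1$ in the homology of $\Delta_n$. Its image in the homology of $\Delta_n/A$ is $\sigma_*\tau$. Since $A\subseteq[\Delta_n,\Delta_n]$, Corollary~\ref{cor:semi} gives (A$_1$). It also gives Proposition~\ref{prop:crit}(c) for the representations which are trivial on $A$.

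Let $\rho$ be irreducible and non-trivial on $A$. We claim that $\mathrm{tr}\,\rho(g)$ is $p^{n-1}$ times an algebraic integer for all $g\in\tilde\Delta_1$. As a representation of $\tilde\Delta_n$, $\rho$ is the direct sum of its eigenspaces $\rho_\omega$, where $\omega=(\omega_x)_{x\in\Omega}$ runs over non-trivial characters of $Q$. Only the $\omega$ fixed by $g$ contribute to the trace. Fix one, and let $X=\{x\mid\omega_x\neq1\}$. This set is non-empty and $g$-invariant.

Write $D_n$ as the central product of $D_1$ and $D_{n-1}$, and put $C=D_{n-1}^X$. The group $D_{n-1}$ has a unique irreducible representation $Y_{\omega_x}$ with central character $\omega_x\neq1$, and it has dimension $p^{n-1}$. So $\rho_\omega=Y\otimes Y'$, where $C$ acts irreducibly on $Y=\bigotimes_{x\in X}Y_{\omega_x}$ and trivially on $Y'$.

Since $D_1^\Omega$ centralizes $C$, conjugation by $g$ just permutes the coordinates of $C$. This automorphism is realized on $Y$ by the corresponding permutation $g_Y$ of the tensor factors. By Schur's lemma $g$ acts on $\rho_\omega$ as $g_Y\otimes g'$, and $g'$ has finite order. The trace of $g_Y$ is $p^{(n-1)c}$, where $c\geq1$ is the number of cycles of $g$ on $X$. This proves the claim.

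By the orthogonality relations and the choice of $n$, all multiplicities in $\rho\vert_{\Delta_1}$ are divisible by $|\Delta_1|$. As $s_m$ is additive and $|\Delta_1|$ kills $H^{2m}(\Delta_1,\Z)$, we get $s_m(\rho\vert_{\Delta_1})=0$. Thus $\tau_n(s_m(\rho))=0$, and $(\Delta_n,\tau_n)$ is admissible by Proposition~\ref{prop:crit}.
\end{proof}

\begin{cor}\label{cor:kill}
\textup{(a)} Every $\xi\in H^{m+2}(\Gamma,\F_p)$ vanishes on some admissible cover.

\noindent\textup{(b)} If $m=2$ and $U\subseteq\Gamma$, then every $\xi\in H^3(U,\Z)$ becomes divisible by $p$ on the preimage of $U$ in some admissible cover.
\end{cor}

\begin{proof}
(a) For $m=1$ this is Proposition~\ref{prop:three}. Let $m=2$, and let $L$ be the quotient of $\F_p[\Gamma]$ by its invariants. Then $H_0(\Gamma,L)=\F_p$, and $\xi=\delta\zeta$ for some $\zeta\in H^3(\Gamma,L)$.

Put $B=\F_p[\Gamma]^3$ and $\Gamma'=B\rtimes\Gamma$. Let $t$ be the image of the fundamental class of $\Z^3$ under the map onto $\F_p^3\cdot1\subseteq B$. Let $h\in H^3(\Gamma',\F_p[\Gamma])\simeq H^3(B,\F_p)$ be the product of the three coordinate functions at $1\in\Gamma$, and let $\bar h$ be its image in $H^3(\Gamma',L)$. Then $\bar h\cap t=\pm1$ and $\zeta\cap t=0$. So there is an integer $c$ with
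\[
(\zeta-\bar h)\cap(\sigma_*\tau+ct)=0 .
\]
By Corollary~\ref{cor:semi} and Proposition~\ref{prop:three}, one has $\zeta=\bar h$ on some admissible cover. There $\xi=\delta\bar h=0$.

(b) View $\xi$ in $H^3(\Gamma,\Z[\Gamma/U])$. Then $\xi\cap\tau$ is a torsion element of $H_0(\Gamma,\Z[\Gamma/U])=\Z$, so it is zero. Apply Proposition~\ref{prop:three} to the reduction of $\xi$ modulo $p$.
\end{proof}

\section{Non-split extensions}\label{s:nonsplit}

Put $\II_p=\Q_p/\Z_p$. The trivial orientation of a pro-$p$ group is $k$-cyclotomic if, and only if, $H^k(U,\II_p)$ is divisible for all open subgroups $U$. Divisibility of $H^k(U,\II_p)$ is equivalent to $H^{k+1}_{\cts}(U,\Z_p)$ being torsion free (cf.\ \cite[Prop.~2.1 and Prop.~3.1]{QW}).

\subsection{The quotient by the center}

\begin{prop}\label{prop:S}
There are a countably based pro-$p$ group $S$ and a class $\chi\in H^1(S,\II_p)$ of order $p$ such that:
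\begin{itemize}
\item[\textup{(a)}] $\Zen(S)=\triv$ and $\ccd_p(S)\leq m+1$;
\item[\textup{(b)}] $H^1(S,\II_p)=R\oplus\langle\chi\rangle$, where $R$ is divisible and non-zero;
\item[\textup{(c)}] $H^k(U,\II_p)$ is divisible for all open $U\subseteq S$ and $k\geq0$, unless $U=S$ and $k=1$;
\item[\textup{(d)}] if $m=2$, then $\chi\cup\delta\chi\neq0$ in $H^3(S,\II_p)$, where $\delta\chi\in H^2(S,\Z)$ is the integral Bockstein of $\chi$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Gamma_0=C_p\times C_p$. Let $\tau_0$ be the image of a generator of $H_{2m-1}(C_p,\Z)$ under the inclusion of the first factor, and let $\chi$ be a character whose kernel is the second factor. Then $\tau_0(\chi^m)\neq0$, and $R(\Gamma_0,\tau_0)$ consists of the characters which are trivial on the first factor. By Proposition~\ref{prop:crit}(c), this pair is admissible.

Given an admissible pair $(\Gamma_n,\tau_n)$, we choose an admissible cover $(\Gamma_{n+1},\tau_{n+1})$ with the following properties:
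\begin{itemize}
\item[(1)] the center of $\Gamma_{n+1}$ maps trivially to $\Gamma_n$;
\item[(2)] the elements of $R(\Gamma_n,\tau_n)$, and those of $\widehat U$ for all proper $U\subset\Gamma_n$, become divisible by $p$;
\item[(3)] if $m=2$, the elements of $H^3(U,\Z)$ for all $U\subseteq\Gamma_n$ become divisible by $p$;
\item[(4)] $H^{m+2}(\Gamma_n,\F_p)$ maps to zero.
\end{itemize}
To obtain it, first pass to $\F_p[\Gamma_n]\rtimes\Gamma_n$ by Corollary~\ref{cor:semi}; this gives (1). Then apply Proposition~\ref{prop:char} once, using \eqref{eq:R}, and Corollary~\ref{cor:kill} finitely many times. Each property persists under further covers.

Put $S=\varprojlim\Gamma_n$. Then (a) follows from (1) and (4). For $U$ open in $S$, with image $U_n$ in $\Gamma_n$, one has
\[
H^k(U,\II_p)=\varinjlim H^{k+1}(U_n,\Z)\qquad(k\geq1).
\]
Put $R=\bigcup_nR(\Gamma_n,\tau_n)$. By (A$_1$) and \eqref{eq:R}, $H^1(S,\II_p)=R\oplus\langle\chi\rangle$. By (2), $R\subseteq pH^1(S,\II_p)=pR$. This proves (b).

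If $U\neq S$, then $U_n\neq\Gamma_n$ for large $n$. So (2) and (3) give (c) for $1\leq k\leq m$. For $k=0$ it is clear, and for $k\geq m+1$ it follows from $H^{k+1}(U,\F_p)=0$.

Finally, let $m=2$. The class $\chi\cup\delta\chi$ corresponds to $\chi^2\in\varinjlim H^4(\Gamma_n,\Z)$. This is non-zero, because $\tau_n(\chi^2)=\tau_0(\chi^2)\neq0$ for all $n$.
\end{proof}

\subsection{The central extension}

\begin{proof}[Proof of Theorem~\ref{thmB}]
With $S$ and $\chi$ as above, put
\[
G=\{\,(s,t)\in S\times\Z_p\mid\chi(s)=t/p+\Z_p\,\},\qquad z=(1,p),\qquad Z=\langle z\rangle .
\]
Then $G$ is a central extension of $S$ by $Z\simeq\Z_p$, with class $\pm\delta\chi$. By Proposition~\ref{prop:S}(a), $\Zen(G)=Z$, the quotient $G/Z$ is torsion free, and $\ccd_p(G)\leq m+2$.

Suppose that $z\notin\Phi(G)$. Then there is a character $\lambda\colon G\to\II_p$ of order $p$ with $\lambda(z)=1/p$. The character $(s,t)\mapsto t/p^2-\lambda(s,t)$ factors through $S$, and $p$ times it is $\chi$. This contradicts Proposition~\ref{prop:S}(b). So (b) holds.

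Let $U$ be a proper open subgroup of $G$. Since $Z\subseteq\Phi(G)$, its image $\bar U$ is proper in $S$. The central extension $U\to\bar U$ has kernel $U\cap Z\simeq\Z_p$. It splits over an open subgroup, namely the image of $U\cap(\ker\chi\times\{0\})$. So its class in $H^2_{\cts}(\bar U,\Z_p)$ is torsion, and hence zero by Proposition~\ref{prop:S}(c). Thus $U\simeq\bar U\times\Z_p$, and
\[
H^k(U,\II_p)\simeq H^k(\bar U,\II_p)\oplus H^{k-1}(\bar U,\II_p)
\]
is divisible for all $k\geq1$.

It remains to treat $G$ itself. The characters pulled back along the second projection $G\to\Z_p$ form a divisible group. This group contains $\chi$ and restricts onto $\Hom(Z,\II_p)$. Together with $R$ it therefore generates $H^1(G,\II_p)$, which is thus divisible. So $(G,\bone)$ is $1$-cyclotomic.

Now let $m=2$ and $k\geq2$. The Hochschild--Serre spectral sequence gives an exact sequence
\[
H^k(S,\II_p)\longrightarrow H^k(G,\II_p)\longrightarrow H^{k-1}(S,\II_p)\overset{\cup\,\delta\chi}{\longrightarrow}H^{k+1}(S,\II_p).
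\]
As $p\,\delta\chi=0$, the last map kills every divisible subgroup. So its kernel is all of $H^{k-1}(S,\II_p)$ if $k\geq3$. If $k=2$ its kernel is $R$, by Proposition~\ref{prop:S}(d). In both cases $H^k(G,\II_p)$ is an extension of divisible groups, hence divisible. So $(G,\bone)$ is cyclotomic, and (a) holds.

The center of $G$ is non-trivial and lies in $\Phi(G)$, so it has no complement. By Theorem~\ref{thmA}(iv), this forces $\ccd_p(G)=m+2$.
\end{proof}

\begin{rem}
In these examples $H^2(G,\F_p)$ is not generated by cup products. Indeed, let $\psi\in R$ have order $p$, and write $\psi=p\psi'$. Then $\psi$ is the corestriction of $\psi'\vert_{\ker\psi}\in H^1(\ker\psi,\F_p)$. The reduction $e$ of $\delta\chi$ modulo $p$ vanishes on $\ker\psi$, so $e\cup\psi=0$ by the projection formula. By \eqref{eq:gysin}, some class in $H^2(G,\F_p)$ is not inflated from $S$, whereas all cup products of degree-one classes are. Thus for $p\geq5$ a cyclotomic orientation does not imply the Bloch--Kato property, even for pro-$p$ groups of finite cohomological dimension.
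\end{rem}

\begin{thebibliography}{99}

\bibitem{DCF}
C.~De~Clercq and M.~Florence.
\newblock Lifting theorems and smooth profinite groups.
\newblock Preprint, arXiv:1710.10631.

\bibitem{DCF2}
C.~De~Clercq and M.~Florence.
\newblock Smooth profinite groups, I: geometrizing Kummer theory.
\newblock Preprint, arXiv:2009.11130.

\bibitem{EK}
A.~J. Engler and J.~Koenigsmann.
\newblock Abelian subgroups of pro-$p$ Galois groups.
\newblock {\em Trans. Amer. Math. Soc.}, 350:2473--2485, 1998.

\bibitem{EvK}
L.~Evens and D.~S. Kahn.
\newblock An integral Riemann--Roch formula for induced representations of finite groups.
\newblock {\em Trans. Amer. Math. Soc.}, 245:331--347, 1978.

\bibitem{Gl}
G.~Glauberman.
\newblock Central elements in core-free groups.
\newblock {\em J. Algebra}, 4:403--420, 1966.

\bibitem{GR}
R.~M. Guralnick and G.~R. Robinson.
\newblock On extensions of the Baer--Suzuki theorem.
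\newblock {\em Israel J. Math.}, 82:281--297, 1993.

\bibitem{MS}
A.~Merkurjev and F.~Scavia.
\newblock Galois representations modulo $p$ that do not lift modulo $p^2$.
\newblock arXiv:2410.12560.

\bibitem{Q14}
C.~Quadrelli.
\newblock Bloch--Kato pro-$p$ groups and locally powerful groups.
\newblock {\em Forum Math.}, 26:793--814, 2014.

\bibitem{Q22}
C.~Quadrelli.
\newblock Galois-theoretic features for 1-smooth pro-$p$ groups.
\newblock {\em Canad. Math. Bull.}, 65:525--541, 2022.

\bibitem{QW}
C.~Quadrelli and Th.~S. Weigel.
\newblock Profinite groups with a cyclotomic $p$-orientation.
\newblock {\em Doc. Math.}, 25:1881--1916, 2020. arXiv:1811.02250.

\bibitem{QV}
D.~Quillen and B.~B. Venkov.
\newblock Cohomology of finite groups and elementary abelian subgroups.
\newblock {\em Topology}, 11:317--318, 1972.

\bibitem{Se}
J-P. Serre.
\newblock Sur la dimension cohomologique des groupes profinis.
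\newblock {\em Topology}, 3:413--420, 1965.

\bibitem{ST}
I.~Snopce and S.~Tanushevski.
\newblock Frattini-injectivity and maximal pro-$p$ Galois groups.
\newblock arXiv:2009.09297.

\bibitem{Wu}
T.~W\"urfel.
\newblock On a class of pro-$p$ groups occurring in Galois theory.
\newblock {\em J. Pure Appl. Algebra}, 36:95--103, 1985.

\end{thebibliography}

\end{document}
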